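# Complexity of Purification in the Early Universe: Sharp Bounds and the Relation to Decoherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been conjectured, on numerical evidence from a two-field model in de Sitter space, that decoherence appears as a change in the growth rate of the complexity of purification (COP). We determine analytically what the COP measures. For every Gaussian state, we construct one purification that is optimal for all Schatten costs up to a universal constant per mode. We also find the operator-norm COP exactly and prove, for these costs, the conjecture of Caceres et al. that extra ancillas never help. For a pair of modes $\pm\mathbf k$, the trace-norm COP equals the Rényi-2 entropy plus the logarithmic negativity between the two modes, up to a remainder between $0$ and $2\ln3$. Excess complexity therefore certifies decoherence, but the converse fails. In the curved-space Caldeira-Leggett model the growth rate can change arbitrarily long after decoherence, and it can change in a pure state. A diagnostic that responds exactly at decoherence is obtained by also optimizing the reference state.

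## 1 Introduction

Quantum information theory offers several ways to describe how a quantum system comes to look classical. Purity, entanglement and circuit complexity are all in use, and they need not respond to the same physical event.

Inflation makes the distinction important. Primordial perturbations are squeezed by the expansion while they interact with other fields. Squeezing increases complexity even in a closed system, so any signature of the environment must be separated from this background growth.

Building on a flat-space study [3], Bhattacharyya, Brahma, Haque, Lund and Paul [1] computed a COP numerically in the curved-space Caldeira-Leggett model [4]. They found that its growth rate changes near the time at which the linear entropy saturates, and conjectured that this signals decoherence in general. Their sequel [2] treats recoherence by subtracting the COP of the free theory. Both papers use one system oscillator and one ancilla.

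The COP was introduced in [5] and studied for a single oscillator in [6, 7]. Caceres et al. [7] solved the one-mode, one-ancilla problem for the $F_1$ cost and conjectured that the smallest possible number of ancillas is always optimal. General Gaussian purifications have been optimized numerically [8], and other geometric constructions for mixed states appear in [9, 10]. Separately, it is known that cosmological perturbations can lose purity long before the modes $\pm\mathbf k$ become separable [11–13].

We obtain three model-independent results for any number of modes: two-sided bounds on the COP (Result 1), an exact formula for the operator-norm cost (Result 2), and the structure of optimal purifications, including the conjecture of [7] (Result 3). They lead to a sum rule that replaces the conjecture of [1] (Result 4). We also analyze the particular functional used in [1, 2], so that our conclusion about that conjecture does not rest on a change of definition.

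Two ideas come from other settings. Our trial purification is a Gaussian core state in the sense of [14]. Convexity under the matrix geometric mean has been used for Gaussian entanglement measures [15], and Gao and Adesso combine it with a symmetry argument like the one in section 4.3.

Section 2 sets up the model, and section 3 defines the entropies and the negativity. Section 4 contains the general results. Sections 5 and 6 give the time evolution of complexity and linear entropy, section 7 relates the two, and section 8 discusses the scope. Appendix A treats the functional of [1, 2].

## 2 The Model

We take two scalar fields in de Sitter space, with $a=-1/(H\eta)$, canonical kinetic terms and potential

$$V=\tfrac12m^2\varphi^2+\tfrac12M^2\chi^2+\lambda^2\varphi\chi,\qquad M>3H/2 .$$

The system is $\varphi$, and the initial state is the Bunch-Davies vacuum. A rotation by $\theta$, with $\tan2\theta=2\lambda^2/(m^2-M^2)$, gives free fields of masses $m_l$ and $m_h$ [1, 4]. Write $z=-k\eta=e^{-N}$, so that $N$ counts e-folds after horizon crossing.

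The real and imaginary parts of a Fourier mode are identical independent oscillators. For each, let $G$ be twice the covariance matrix of $(\sqrt k\,v,\ p/\sqrt k)$, where $v=a\varphi$ and $p=v'-(a'/a)v$. The vacuum of frequency $k$ then has $G=1$. With $c=\cos\theta$ and $s=\sin\theta$, the solution of [1, 4] reads

$$G=c^2G_l+s^2G_h,\qquad G_\alpha=\begin{pmatrix}|f_\alpha|^2&\mathrm{Re}\,f_\alpha\bar h_\alpha\\ \mathrm{Re}\,f_\alpha\bar h_\alpha&|h_\alpha|^2\end{pmatrix},\qquad\det G_\alpha=1, \tag{2.1}$$

$$f_\alpha=\sqrt{\pi z/2}\;e^{i\pi\nu_\alpha/2}H^{(1)}_{\nu_\alpha}(z),\qquad h_\alpha=-\partial_zf_\alpha-f_\alpha/z,\qquad\nu_\alpha^2=\tfrac94-m_\alpha^2/H^2 .$$

We fix $M/H$, take $\lambda$ small, and define

$$L=-\ln s^2=4\ln(M/\lambda)+o(1),\qquad\delta=\nu_l-\tfrac32 .$$

Two choices of $m$ will be used.

- **Case I:** $m=0$, as in [1]. Then $m_l^2=-m_h^2\tan^2\theta$, so $\delta=\frac{M^2}{3H^2}e^{-L}(1+o(1))$.
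- **Case II:** $m^2=\lambda^4/M^2$. Then $m_l=0$ and $\delta=0$.

In both cases $G_l$ describes a free field in a *pure* state, which serves as a control. For this model, the constants in $O(\cdot)$, $\lesssim$ and $\asymp$ (bounded above and below by constant multiples) depend only on $M/H$. They are uniform in $N\ge0$ and in sufficiently small $\lambda$.

For the light field, the Hankel recurrence gives $h_l/f_l=\delta/z-H^{(1)}_{\nu_l-1}/H^{(1)}_{\nu_l}$. The function $z^\nu|H^{(1)}_\nu(z)|$ is continuous and positive on the compact set $0\le z\le1$, $\frac12\le\nu\le2$. Hence

$$G_l=\begin{pmatrix}u&ub\\ub&ub^2+1/u\end{pmatrix},\qquad u\asymp z^{-2-2\delta},\qquad b=\frac\delta z+O(z). \tag{2.2}$$

For the heavy field $\nu_h$ is imaginary and stays away from zero, so the Bessel series gives $f_h=O(z^{1/2})$ and $h_h=O(z^{-1/2})$. Since $\det G_h=1$, it follows that $G_h\asymp\mathrm{diag}(z,1/z)$ as a quadratic form. Therefore

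$$\mathrm{tr}(G_l^{-1}G_h)\asymp z(ub^2+1/u)+u/z\asymp u/z,$$

and

$$\det G=1+c^2s^2\left[\mathrm{tr}(G_l^{-1}G_h)-2\right]\asymp1+e^{(3+2\delta)N-L}. \tag{2.3}$$

Let $g_1\ge g_2$ be the eigenvalues of $G$. From $g_1\asymp\mathrm{tr}\,G\asymp u(1+b^2)$ and $g_2=\det G/g_1$ we obtain

$$g_1\asymp e^{(2+2\delta)N}(1+\delta^2e^{2N}),\qquad g_2\asymp\frac{e^{-(2+2\delta)N}+e^{N-L}}{1+\delta^2e^{2N}} . \tag{2.4}$$

## 3 Linear Entropy and Negativity

The pair $\pm\mathbf k$ has covariance $G\oplus G$. Its purity, linear entropy and Rényi-2 entropy are

$$\gamma=\frac1{g_1g_2},\qquad S_l=1-\gamma,\qquad S_2=-\ln\gamma . \tag{3.1}$$

We also need the entanglement between $\mathbf k$ and $-\mathbf k$, which differs from the $\varphi$–$\chi$ entanglement considered in [1]. In terms of $a_{\pm\mathbf k}=(a_R\pm ia_I)/\sqrt2$,

$$g_{1,2}=1+2\langle a_{\mathbf k}^\dagger a_{\mathbf k}\rangle\pm2|\langle a_{\mathbf k}a_{-\mathbf k}\rangle| .$$

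The expression with the lower sign is the smallest symplectic eigenvalue of the partially transposed state. The pair is therefore separable exactly when $g_2\ge1$ [11, 20], and its logarithmic negativity is

$$E_{\mathcal N}=\ln_+(1/g_2),\qquad\ln_+x\equiv\max(\ln x,0). \tag{3.2}$$

## 4 Complexity of Purification

In this section $G$ is the covariance of an arbitrary centered Gaussian state of $n$ modes, labelled $A$, and the reference state has covariance $1$. With $\Omega$ the symplectic form, $G+i\Omega\ge0$. By Williamson's theorem, $G=SDS^T$ with $S$ symplectic and $D\ge1$ the diagonal matrix of symplectic eigenvalues. The ordinary eigenvalues of $G$ are denoted $g_1\ge\dots\ge g_{2n}$.

A real positive matrix $\Gamma$ is a pure covariance exactly when $\Omega\Gamma\Omega^T=\Gamma^{-1}$. Its eigenvalues are then $e^{\pm2r_j}$, with $r_1\ge r_2\ge\dots\ge0$. We pad this list with zeros when needed.

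For $1\le p\le\infty$, the complexity of $\Gamma$ is $\|r\|_p=d_p(1,\Gamma)$, where

$$d_p(X,Y)=2^{-1-1/p}\,\|\ln(X^{-1/2}YX^{-1/2})\|_p$$

is the geodesic distance for the Schatten $p$-norm [17]. It is invariant under a common congruence of $X$ and $Y$. The case $p=2$ is the usual $F_2$ complexity [16], and $p=1$ is the diagonal-basis $F_1$ complexity of [7]. The COP is

$$\mathcal C_p(G)=\inf\{\|r(\Gamma)\|_p:\ \Gamma\text{ pure on }AB,\ \Gamma_{AA}=G\}, \tag{4.1}$$

where $B$ contains any finite number of ancilla modes. As in [1, 7, 8], the purifications are Gaussian.

### 4.1 A nearly optimal purification

**Result 1.** *Every purification satisfies $e^{2r_j}\ge\max(1,g_j)$ for $j=1,\dots,2n$. There is a purification with $n$ ancillas that satisfies $e^{2r_j}\le1+2g_j$ for all these $j$. Consequently, for every $p$,*

$$0\le\mathcal C_p(G)-\tfrac12\big\|(\ln_+g_1,\dots,\ln_+g_{2n})\big\|_p\le\tfrac12(2n)^{1/p}\ln3 . \tag{4.2}$$

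*Proof.* The lower bound is Cauchy interlacing for the principal submatrix $G$ of $\Gamma$.

For the upper bound, set

$$K=\frac{G-1}{G+1},\qquad Q=\tfrac12(K+\Omega K\Omega^T).$$

Then $-1<K<1$. The matrix $Q$ commutes with $\Omega$, and $K-Q$ anticommutes with it. Williamson's form gives $G\ge SD^{-1}S^T=\Omega G^{-1}\Omega^T$. The function $(x-1)/(x+1)$ is operator monotone and changes sign under $x\to1/x$. Thus $K\ge-\Omega K\Omega^T$, and

$$0\le Q\le\tfrac12(K+1). \tag{4.3}$$

Give $n$ ancillas the symplectic form $-\Omega$. This amounts to reversing their momenta and changes no spectrum. Define

$$Z=\begin{pmatrix}K-Q&\sqrt Q\\ \sqrt Q&0\end{pmatrix},\qquad\Gamma=\frac{1+Z}{1-Z}. \tag{4.4}$$

The Schur complement of the lower block of $1-Z$ is $1-K>0$, so $Z<1$. Since $Z$ anticommutes with $\Omega\oplus(-\Omega)$, its spectrum is symmetric about zero, and conjugation by that form sends $\Gamma$ to $\Gamma^{-1}$. Hence $\Gamma$ is a pure covariance, and $Z$ has eigenvalues $\pm\tanh r_j$. The same Schur complement gives

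$$\Gamma_{AA}=2(1-K)^{-1}-1=G .$$

Now fix $0<t<1$. The lower block of $Z-t$ is negative, so $Z-t$ has as many positive eigenvalues as its Schur complement. By (4.3), that complement obeys

$$K-t+\left(\frac1t-1\right)Q\ \le\ \frac{1+t}{t}\left(\frac{K+1}2-t\right)=\frac{1+t}t\left(\frac G{G+1}-t\right).$$

For every $t$, the number of $j$ with $\tanh r_j>t$ is therefore at most the number with $g_j/(1+g_j)>t$. This gives $\tanh r_j\le g_j/(1+g_j)$, which is $e^{2r_j}\le1+2g_j$. Finally, $1+2g\le3\max(1,g)$ yields (4.2). ∎

Pure states attain the lower bound. The coefficient $2$ in $1+2g_j$ cannot be reduced: by the next result, the thermal state $G=g\cdot1$ requires $e^{2r_1}\ge g+\sqrt{g^2-1}$.

### 4.2 The operator-norm cost

**Result 2.** *Let $\hat G=\frac12(G+\Omega G\Omega^T)$. Then*

$$\cosh2\mathcal C_\infty(G)=\|\hat G\|_\infty . \tag{4.5}$$

*Equivalently, $\sinh^2\mathcal C_\infty$ is the largest eigenvalue of the occupation matrix $\langle a_i^\dagger a_j\rangle$.*

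*Proof.* For any purification $\Gamma$ we have $\frac12(\Gamma+\Gamma^{-1})\le\cosh2r_1$. The $AA$ block of the left side is $\hat G$, which gives the lower bound.

For the converse, fix a purification $\Gamma$ and any $r>0$ with $\cosh2r>\|\hat G\|_\infty$. Put $\epsilon=e^{-2r}$ and $\sigma=i\Omega$, and define the projector $\Pi=\frac12(1-\sigma_A)\oplus0$. Since $\Gamma\ge\sigma$ and $\sigma\Gamma\sigma=\Gamma^{-1}$,

$$\Gamma-\epsilon\sigma>0,\qquad(\Gamma-\epsilon\sigma)^{-1}=\frac{\Gamma^{-1}+\epsilon\sigma}{1-\epsilon^2}.$$

Using $\sigma\Pi=-\Pi$, we find

$$2\epsilon\,\Pi(\Gamma-\epsilon\sigma)^{-1}\Pi=\frac{2\epsilon}{1-\epsilon^2}\,\Pi(\hat G-\epsilon)\Pi<1,$$

where the inequality follows from $\|\hat G\|_\infty<(1+\epsilon^2)/2\epsilon$. Therefore

$$\Gamma-\epsilon(1_A\oplus\sigma_B)=\Gamma-\epsilon\sigma-2\epsilon\Pi>0 .$$

In particular $G>\epsilon$, and the real matrix $E=\Gamma_{BB}-\Gamma_{BA}(G-\epsilon)^{-1}\Gamma_{AB}$ satisfies $E>\epsilon\sigma_B$. So $E/\epsilon$ is a valid covariance, and by Williamson's theorem it dominates a pure covariance $X$.

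Undoing the Schur complement gives $\Gamma\ge\epsilon(1\oplus X)$. Congruence by $1\oplus X^{-1/2}$ then produces a purification of $G$ with $r_1\le r$. Taking the infimum over $r$ completes the proof. ∎

### 4.3 Structure of the optimum

Let $q$ be the number of symplectic eigenvalues of $G$ that exceed $1$. We use a standard fact [19]: there is a purification $\Gamma_0$ with $q$ ancillas, and every Gaussian purification arises from it by appending vacuum ancillas and applying a symplectic map $S_B$ to all the ancillas. Purifications with exactly $q$ ancillas are called *essential* [7].

**Result 3.**

*(a) For every $p$, an essential purification attains (4.1). If $G$ has no position-momentum correlations, it can be chosen to have none.*

*(b) $\mathcal C_p(G\oplus G')^p=\mathcal C_p(G)^p+\mathcal C_p(G')^p$, with a maximum replacing the sum when $p=\infty$.*

*(c) For $p=2$, a purification is optimal if and only if $(\ln\Gamma)_{BB}=0$. With a fixed number of ancillas, it is unique up to orthogonal symplectic maps on $B$.*

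*Proof.* Let $\Gamma_0$ include any appended ancillas. The cost of a purification is

$$f(X)=d_p(\Gamma_0,1\oplus X),$$

where $X=(S_B^TS_B)^{-1}$ runs over all pure ancilla covariances. The sublevel sets of $f$ are compact, so it has a minimum.

The geometric mean $X\#Y=X^{1/2}(X^{-1/2}YX^{-1/2})^{1/2}X^{1/2}$ is symmetric in its arguments and commutes with congruence and inversion. It therefore preserves purity. The Ando–Hiai log-majorization [18] gives $\|\ln(X\#Y)\|_p\le\frac12\|\ln X+\ln Y\|_p$ for positive matrices. After a congruence by $\Gamma_0^{-1/2}$, this implies

$$d_p(\Gamma_0,W\#W')\le\tfrac12d_p(\Gamma_0,W)+\tfrac12d_p(\Gamma_0,W'). \tag{4.6}$$

Suppose $R=R_A\oplus R_B$ is orthogonal, commutes with $\Gamma_0$, and obeys $R^2=\pm1$ and $R\Omega R^T=\pm\Omega$. By (4.6), replacing a pure $W$ with $W\#(RWR^T)$ makes it $R$-invariant without increasing its distance from $\Gamma_0$.

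(a) Take $R=-1$ on the appended ancillas and $+1$ elsewhere. Then $X$ may be taken block diagonal, and its block on the appended ancillas is best set to $1$, so these ancillas can be dropped. If $G$ has no position-momentum correlations, neither does its standard purification $\Gamma_0$. Taking $R$ to reverse all momenta gives the second claim.

(b) Use a product purification, and take $R=-1$ on the second system and its ancillas. The optimal $X$ may be taken block diagonal, and the problem splits.

(c) For $p=2$, the Ando–Hiai inequality and the parallelogram law make $f^2$ strictly convex under the geometric mean. This gives uniqueness of $X$. Now take the candidate $\Gamma$ as $\Gamma_0$. Every pure $X$ equals $e^Y$ with $Y$ symmetric and anticommuting with $\Omega_B$. The function $f(e^{tY})^2$ is convex in $t$, and

$$\frac{d}{dt}f(e^{tY})^2\Big|_{t=0}=-\tfrac14\,\mathrm{tr}\left[(\ln\Gamma)_{BB}\,Y\right].$$

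Since $(\ln\Gamma)_{BB}$ is itself an allowed $Y$, the point $X=1$ is a minimum exactly when this block vanishes. ∎

Part (a) proves the conjecture of [7] for their diagonal-basis cost and for all Schatten costs. Part (b) extends their finding for products of single modes to arbitrary factors.

### 4.4 One mode

For $n=1$, a rotation brings $G$ to $\mathrm{diag}(g_1,g_2)$. By Result 3, the $F_2$ optimum is $e^{\Theta}$ on the two positions and $e^{-\Theta}$ on the two momenta, where $\Theta$ is real symmetric and $\Theta_{BB}=0$. Write its eigenvalues as $2r_1\ge0\ge-2r_2$. For $G\ne1$, the condition $\Theta_{BB}=0$ fixes the weight of the first eigenvector on $A$ to be $r_1/(r_1+r_2)$. The exact solution is therefore

$$\mathcal C_2=\sqrt{r_1^2+r_2^2},\qquad g_{1,2}=\frac{r_1e^{\pm2r_1}+r_2e^{\mp2r_2}}{r_1+r_2}. \tag{4.7}$$

When $g_2<1$, a lossy squeezed vacuum sharpens (4.2). This purification also appears in the one-mode solution of [7]. Put $\Lambda=(g_1-1)/(1-g_2)$ and $w=(g_1-1)/(\Lambda-1)$. The inequality $g_1g_2\ge1$ gives $\Lambda\ge g_1$, so $0<w\le1$, and

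$$G=w\,\mathrm{diag}(\Lambda,\Lambda^{-1})+(1-w)\,1 .$$

Thus $G$ is obtained by mixing one squeezed mode with vacuum on a beam splitter, and this purification has $r=(\frac12\ln\Lambda,0)$. For every $p$,

$$0\le\mathcal C_p-\tfrac12\ln g_1\le-\tfrac12\ln(1-g_2)\qquad(g_2<1). \tag{4.8}$$

## 5 Time Evolution of Complexity

We insert (2.4) into (4.2), writing $(x)_+=\max(x,0)$.

**Case I.** Here $\delta\asymp e^{-L}$, so $g_2\lesssim1$ at all times. For every $p$,

$$\mathcal C_p(G)=(1+\delta)N+(N-L)_++O(1)=\mathcal C_p(G_l)+O(1). \tag{5.1}$$

The slope changes from $1+\delta$ to $2+\delta$ at $N=L+O(1)$. The pure control field shows the same change, which is caused by the tachyonic mass $m_l$.

**Case II.** Here $g_1\asymp e^{2N}$ and $g_2\asymp e^{-2N}+e^{N-L}$, so

$$\mathcal C_p(G)=\big\|\big(N,\tfrac12(N-L)_+\big)\big\|_p+O(1). \tag{5.2}$$

After $N=L$, the slope changes from $1$ to $3/2$ for $p=1$, and tends to $\sqrt5/2$ for $p=2$. The control field keeps slope $1$, so this change is due to the environment.

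**Before $N=L$.** In both cases $\|G_h\|_\infty\lesssim\|G_l\|_\infty$, so the largest eigenvalues of $G$ and $G_l$ have ratio $1+O(e^{-L})$. Also $\mathcal C_p(G_l)=\frac12\ln\|G_l\|_\infty$, because $G_l$ is pure. Using (4.8) when $g_2\le\frac12$ and (4.2) otherwise,

$$|\mathcal C_p(G)-\mathcal C_p(G_l)|\lesssim e^{-2N}+e^{N-L},\qquad0\le N\le L. \tag{5.3}$$

**The functional of [1, 2].** Those papers compute a different quantity, which we call $\mathcal F$. Appendix A shows that $\mathcal F=\mathcal C_2+O(1)$ in Case II, while in Case I

$$\mathcal F(G)=O(1)+\begin{cases}N,&0\le N\le L/2,\\[2pt] \sqrt{N^2+(2N-L)^2},&L/2\le N\le L,\\[2pt] \sqrt{((2+\delta)N-L)^2+(1+\delta)^2N^2},&N\ge L.\end{cases} \tag{5.4}$$

This has the form reported in [1]: linear growth, followed by faster growth that begins earlier at larger coupling. However, (5.4) also holds for the pure state $G_l$.

## 6 Time Evolution of Linear Entropy

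Equation (2.3) gives $S_l\lesssim e^{(3+2\delta)N-L}$ and $1-S_l\lesssim e^{L-3N}$. Since $\delta L\to0$, the linear entropy crosses any fixed threshold in $(0,1)$ at

$$N_{\rm dec}=L/3+O(1), \tag{6.1}$$

where the constant also depends on the threshold. For $0\le N\le L$, equations (2.3) and (2.4) give

$$S_2=(3N-L)_++O(1),\qquad E_{\mathcal N}=\min(2N,\,L-N)+O(1). \tag{6.2}$$

Both quantities change slope at $N_{\rm dec}$, by equal and opposite amounts. The characteristic times, each up to $O(1)$, are as follows.

| State | Decoherence | Growth of $\mathcal F$ first changes | Growth of $\mathcal C_1,\mathcal C_2$ changes |
|---|---|---|---|
| Case I | $L/3$ | $L/2$ | $L$ |
| Pure control of Case I | never | $L/2$ | $L$ |
| Case II | $L/3$ | $L$ | $L$ |

## 7 Complexity and Decoherence

The table shows that the conjecture of [1] fails in both directions, for $\mathcal F$ as well as for the geometric COP. The growth rate can change without any decoherence, and decoherence can precede the change by arbitrarily many e-folds.

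For $\mathcal C_p$, no feature of finite size survives at $N_{\rm dec}$ as $\lambda\to0$. By (5.3), the open and closed systems differ there by $O(e^{-2L/3})$. For $\mathcal F$ in Case I, the delay is $\frac23\ln(M/\lambda)+O(1)$. This slow growth is consistent with the near coincidence seen at the couplings used in [1].

The cancellation in (6.2) is an instance of a general relation.

**Result 4.** *Consider any Gaussian pair $\pm\mathbf k$ with covariance $G\oplus G$, whatever its background and environment.*

*(a) The COP obeys the sum rule*

$$S_2+E_{\mathcal N}\ \le\ \mathcal C_1(G\oplus G)\ \le\ S_2+E_{\mathcal N}+2\ln3 . \tag{7.1}$$

*(b) Let $\Delta_p=\mathcal C_p(G)-\frac12\ln g_1$ be the excess over a pure state with the same largest variance. Then $\Delta_1\ge\frac12\ln_+g_2$, and whenever $\Delta_p>0$,*

$$1-S_l\le\frac1{g_1(1-e^{-2\Delta_p})},\qquad E_{\mathcal N}\le-\ln(1-e^{-2\Delta_p}). \tag{7.2}$$

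*(c) Let $\mathcal C_1^{\min}(G)$ be the COP minimized also over pure Gaussian reference states of the system. Then*

$$S_l=\tanh^2\mathcal C_1^{\min}(G). \tag{7.3}$$

*Proof.* (a) Equations (3.1) and (3.2) give $S_2+E_{\mathcal N}=\ln g_1+\ln_+g_2$, and $g_1\ge1$. Apply (4.2) to $G\oplus G$.

(b) The first claim is the lower bound in (4.2). Next, $g_2\ge1-e^{-2\Delta_p}$, by (4.8) if $g_2<1$ and trivially otherwise. Substitute this into (3.1) and (3.2).

(c) We now minimize $d_1(\Gamma_0,W)$ over all pure $W=X_A\oplus X_B$. Local symplectic maps can be absorbed into $W$. We may thus take $\Gamma_0$ to be a two-mode squeezed vacuum with $\cosh2r=\sqrt{\det G}$, together with vacuum ancillas. This $\Gamma_0$ commutes with $R=\Omega_A\oplus\Omega_B^T$, while $RWR^T=W^{-1}$. Since $W\#W^{-1}=1$, inequality (4.6) shows that $W=1$ is optimal. Hence $\mathcal C_1^{\min}=2r$ and $\gamma=\cosh^{-2}2r$. ∎

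The sum rule explains why the COP misses the onset of decoherence. While $\pm\mathbf k$ remain entangled, any entropy gained at fixed $g_1$ is matched by an equal loss of negativity. The excess $\Delta_1$ becomes large only after the negativity is used up.

Part (b) is the half of the conjecture that survives. For a strongly amplified mode, an excess of order one certifies a purity of order $1/g_1$ or less. The baseline matters here. If one instead subtracts the $\lambda=0$ theory, as in [2], then (5.4) gives an unbounded difference even for the pure control field.

The quantity in (c) is a Gaussian version of the spectrum complexity of [5]. In our model, (2.3) and (7.3) give $\mathcal C_1^{\min}=\frac12((3+2\delta)N-L)_++O(1)$. Its growth therefore begins at $N_{\rm dec}$, which is the behavior sought in [1].

## 8 Discussion

Up to a constant per mode, the Gaussian COP is fixed by the phase-space directions whose variance exceeds that of the reference state. For cosmological perturbations, inflation supplies one such direction per oscillator. The environment supplies a second when it makes $\pm\mathbf k$ separable. That threshold depends on the choice of canonical variables [11], just as complexity depends on the reference state, and (7.1) holds when the same choice is used for both.

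Results 1–4 require no weak-coupling or Markov approximation. They do assume Gaussian states and Gaussian purifications, and they do not cover basis-dependent costs such as the physical-basis $F_1$ of [7]. The times in section 6 are weak-coupling statements. Our estimate of $\mathcal F$ determines its growth, but does not resolve bounded features such as the shape of the bump in [1]. Whether a sum rule like (7.1) holds for non-Gaussian states and gates remains open.

## Appendix A: The Functional $\mathcal F$

Set $k=1$ and $\Sigma=G/2$. The functional of [1, 2] is

$$\mathcal F=\min_{y\in\mathbb R}\ \frac12\Big[\sum_{i=1}^2\big(\ln^2|\omega_i|+\vartheta_i^2\big)\Big]^{1/2}.$$

The $\vartheta_i$ are arctangents, so they affect $\mathcal F$ only by $O(1)$. The $\omega_i$ are the roots of $\omega^2-T\omega+P$, where $T=\alpha+\beta$, $P=\alpha\beta-\tau^2$, and

$$\alpha=\Sigma_{11},\qquad\beta=2\Sigma_{22}+iy,\qquad\tau^2=(2\Sigma_{12}+i)^2 .$$

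Thus $T=T_0+iy$ and $P=P_0+i\Sigma_{11}(y-y_0)$, with

$$T_0=\Sigma_{11}+2\Sigma_{22},\qquad P_0=1+2\Sigma_{11}\Sigma_{22}-4\Sigma_{12}^2,\qquad y_0=4\Sigma_{12}/\Sigma_{11}.$$

On the reference state itself, $|\omega_1\omega_2|\ge P_0=3/2$, so $\mathcal F>0$. This is why we use (4.1) as the primary definition.

We claim that whenever $\Sigma_{11}\gtrsim1$, which holds in our model by (2.2),

$$\mathcal F=\tfrac12\sqrt{\ln^2T_0+\ln_+^2(|P_0|/T_0)}+O(1). \tag{A.1}$$

The uncertainty relation $\Sigma_{11}\Sigma_{22}\ge\Sigma_{12}^2+\frac14$ gives

$$T_0\ge\sqrt2,\qquad|P_0|\le3\Sigma_{11}T_0,\qquad|y_0|\le4T_0 .$$

Hence $|P|\le8|T|^2$. The larger root then lies between $|T|/2$ and $4|T|$ in modulus, and the smaller has modulus $\asymp|P|/|T|$.

For the lower bound in (A.1), note that $|T|\ge T_0$. If $|y|\le8T_0$, then $|P|/|T|\ge|P_0|/(9T_0)$. If $|y|>8T_0$, then $|P|/|T|\ge\Sigma_{11}/3\ge|P_0|/(9T_0)$.

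For the upper bound, choose $y=y_0+T_0/\Sigma_{11}$. Then $|T|\asymp T_0$ and $|P|\asymp\max(|P_0|,T_0)$. This proves (A.1).

To apply it, use $T_0\asymp g_1$ and $P_0=1+\frac12\det G-\frac12G_{12}^2$, where $G_{12}=c^2ub+O(s^2)$.

In Case II, $G_{12}^2/g_1\lesssim1$, so $\max(1,|P_0|/T_0)\asymp\max(1,g_2)$. Comparison with (4.2) gives $\mathcal F=\mathcal C_2+O(1)$.

In Case I, $\det G/g_1=g_2\lesssim1$, so the determinant drops out:

$$\max(1,|P_0|/T_0)\asymp\max\Big(1,\frac{ub^2}{1+b^2}\Big)\asymp\begin{cases}\max(1,e^{4N-2L}),&N\le L,\\ e^{(2+2\delta)N},&N\ge L.\end{cases}$$

The first line uses $u\asymp z^{-2}$, $|b|\lesssim1$ and $b/z=\delta/z^2+O(1)$. The second uses $b\gtrsim1$. Together with (2.4), this gives (5.4). The same estimates hold for $G_l$, whose determinant is $1$.
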